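\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Free linear and quadratic forms]{Freeness of linear and quadratic forms without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that freeness of a linear and a quadratic form in free identically
distributed random variables characterizes the semicircle law with no assumption
on moments, and we relax the known conditions on the coefficients. For the sample
mean and the sample variance the variables need not even be identically distributed.
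\end{abstract}
\maketitle

\section{Introduction}

In Voiculescu's free probability theory, which describes the limits of large
random matrices, freeness takes the place of independence and the semicircle law
takes the place of the normal law. The books \cite{VDN} and \cite{NS} contain the
background we need. It is natural to ask which of the classical characterizations
of the normal law, collected in \cite{KLR}, survive this translation.

One of the best known says that a population whose sample mean and sample variance
are independent is normal. Kawata and Sakamoto \cite{KS} and Zinger \cite{Z51}
proved it without assuming that any moment exists. Zinger \cite{Z58} later showed
that independence of suitable polynomial statistics by itself forces the existence
of moments.

The free analogue, for a class of linear and quadratic forms in bounded identically
distributed variables, is due to Hiwatashi, Nagisa and Yoshida \cite{HNY}. Lehner
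\cite{Le} removed their positivity assumptions on the coefficients, and Chistyakov,
G\"otze and Lehner \cite{CGL} replaced boundedness by finiteness of the variance.
Related characterizations by regression are found in \cite{BB} and, for unbounded
variables, in \cite{EFS}. Ejsmont and Lehner \cite{EL} studied the distribution of
the free sample variance, and Chistyakov and G\"otze \cite{CG} treated freeness of
two linear forms. As far as we know, \cite{CGL} has remained the strongest result
on freeness of a linear and a quadratic form.

We improve it in three directions. First, we remove the moment assumption
altogether: a variable that occurs in both forms is automatically bounded. Second,
we weaken the infinitely many non-vanishing conditions on the coefficients imposed
in \cite{Le,CGL}. When the linear form has nonnegative coefficients, we replace them
by the necessary condition that the two forms have a variable in common. Third, for
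the sample mean and the sample variance we drop the assumption of identical
distribution. The classical route to results of the last kind passes through the
theorems of Cram\'er and Marcinkiewicz, which fail in free probability \cite{BV95}.
We use instead the algebraic conjugates of the $R$-transforms.

The results are stated in Section~2. Section~3 deals with resolvents of measurable
operators, and Section~4 derives functional equations for $R$-transforms.
Section~5 contains the proofs of the theorems.

\section{Results}

Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state
$\tau$. A \emph{random variable} is a selfadjoint, possibly unbounded, operator
affiliated with $\mathcal A$. Polynomials in random variables are formed in the
algebra $\tilde{\mathcal A}$ of all affiliated operators. Random variables are
\emph{free} if the von Neumann algebras generated by their spectral projections are
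free; see \cite{BV93}. A random variable is \emph{degenerate} if it is a scalar. It
is \emph{semicircular} if it has density
$(2\pi\sigma^2)^{-1}\sqrt{(4\sigma^2-(x-m)^2)_+}$ for some $m\in\R$, $\sigma>0$.
For a bounded nondegenerate variable this means that its free cumulants
$\kappa_\nu$ vanish for $\nu\ge3$.

Given a real symmetric $n\times n$ matrix $A=(a_{jl})$ and $b\in\R^n$, we put
\[
L=\sum_{j}b_jT_j,\qquad Q=\sum_{j,l}a_{jl}T_jT_l,\qquad d_j=\sum_l a_{jl}^2 .
\]
No moments are assumed to exist in any statement of this section.

\begin{theorem}\label{th:iid}
Let $T_1,\dots,T_n$ be free, identically distributed and nondegenerate. Suppose
that $Ab=0$, that $b_jd_j\neq0$ for some $j$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $b_j\ge0$ for all $j$;
\item[(b)] $\sum_ja_{jj}b_j\ne0$, and for every odd $s\ge3$ at least one of the
numbers $\sum_ja_{jj}b_j^s$ and $\sum_jd_jb_j^s$ is nonzero.
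\end{enumerate}
Then $L$ and $Q$ are free if and only if $T_1$ is semicircular.
\end{theorem}

The main theorem of \cite{CGL} assumes $\tau(T_1)=0$, $\tau(T_1^2)<\infty$, $Ab=0$,
and $\sum_ja_{jj}b_j^s\ne0$ for all $s\ge1$. It is therefore contained in case (b).
Case (a) also covers forms such as $Q=(T_1-T_2)^2-(T_3-T_4)^2$ with
$L=T_1+\dots+T_4$, for which all these sums vanish.

The condition that some $b_jd_j\ne0$ is necessary, since otherwise $L$ and $Q$
involve disjoint sets of variables. When $b$ has entries of both signs, some further
condition is needed. For example, every mixed cumulant of order $2$ or $3$ of
$T_1+T_2-T_3-T_4$ and $T_1-T_2+T_3-T_4$ vanishes. Hence the first form is free from
the square of the second whenever $\kappa_\nu(T_1)=0$ for $\nu\ge4$, and there are
such laws with $\kappa_3\neq0$ \cite{BV95}. Examples of this type go back to \cite{Le}.

For the sample mean $\overline T=\frac1n\sum_jT_j$ the answer is complete. The
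following is a free counterpart of a theorem of Lukacs \cite{Lu}.

\begin{corollary}\label{cor:mean}
Let $T_1,\dots,T_n$ be free, identically distributed and nondegenerate, and let $Q$
be any nondegenerate quadratic form in them. Then $\overline T$ and $Q$ are free if
and only if $T_1$ is semicircular and all row sums of $A$ vanish.
\end{corollary}

In the next theorem the distributions are arbitrary.

\begin{theorem}\label{th:var}
Let $T_1,\dots,T_n$ be free random variables, at least two of which are
nondegenerate. Then $\overline T$ and $V=\frac1n\sum_j(T_j-\overline T)^2$ are free
if and only if all $T_j$ are semicircular with the same variance.
\end{theorem}

If at most one $T_j$ is nondegenerate, then $V$ is a polynomial in $\overline T$,
and the two are free exactly when $V$ is a scalar. So this settles every case.

The passage to bounded variables rests on a general fact. Consider a polynomial
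\begin{equation}\label{poly}
X=\sum_{j,l}a_{jl}T_jT_l+\sum_jc_jT_j,\qquad a_{jl}=a_{lj}\in\R,\quad c_j\in\R .
\end{equation}
We say that $T_j$ \emph{occurs} in $X$ if $a_{jj}\ne0$ or
$c_j+2\sum_{l\ne j}a_{jl}T_l\ne0$. For free nondegenerate variables this just means
that $d_j\ne0$ or $c_j\neq0$. Indeed, a nontrivial linear combination of such
variables is never a scalar, because only scalars are free from themselves.

\begin{theorem}\label{th:bdd}
Let $T_1,\dots,T_n$ be free random variables, and let $X_1,X_2$ be polynomials of
the form \eqref{poly}. If $X_1$ and $X_2$ are free, then every $T_j$ that occurs in
both is bounded.
\end{theorem}

Theorem 2.2 of \cite{CGL} obtains finiteness of all moments for the pair $L,Q$, from
identical distribution, finite variance and $b_ja_{jj}\ne0$ for some $j$. For two
linear forms, boundedness is part of \cite[Theorem 2.1]{CG}, under a condition on
the ratios of the coefficients. The restriction on the degree in
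Theorem~\ref{th:bdd} is sharp: if $T_2^2=1$ and $\tau(T_2)=0$, then $T_1$ and
$T_2T_1T_2$ are free whatever the law of $T_1$.

Two questions about identically distributed variables are left open. We do not
determine the exact condition that should replace (b) when $b$ has mixed signs, and
we prove the necessity of $Ab=0$ only for the sample mean.

\section{Auxiliary results. Measurable operators and resolvents}

With the measure topology, $\tilde{\mathcal A}$ is a Hausdorff topological algebra.
Convergence in $L^2(\mathcal A)$ implies convergence in measure, and the converse
holds for sequences bounded in operator norm; see \cite[Chapter IX]{Ta}.

We shall use the known distribution of a product of two free projections
\cite[Example 3.6.7]{VDN}. If $e,f$ are free projections with traces $\alpha,\beta$
and $\alpha+\beta\le1$, it gives
\begin{equation}\label{proj}
\|ef\|\le\sqrt{\alpha(1-\beta)}+\sqrt{\beta(1-\alpha)} .
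\end{equation}

The next lemma is a subordination result. For sums it is due to Biane \cite{Bi}, and
conditional expectations of resolvents of polynomials in bounded free variables are
computed in \cite{LS}. What matters here is that $\Lambda$ stays nonconstant when
all the operators are unbounded.

\begin{lemma}\label{l:res}
Let $T$ be an unbounded random variable, free from a von Neumann subalgebra
$\mathcal B$. Let $Y,Z$ be random variables affiliated with $\mathcal B$, let
$a\in\R$ with $(a,Y)\ne(0,0)$, and put $X=aT^2+TY+YT+Z$. Let $E$ be the conditional
expectation onto the von Neumann algebra $\mathcal C$ generated by $T$. Then
$E\,(i-X)^{-1}=1/\Lambda(T)$ for a nonconstant polynomial $\Lambda$ of degree at
most two.
\end{lemma}

\begin{proof}
We may assume that $\mathcal B$ and $\mathcal C$ generate $\mathcal A$. Let
$\mathcal F\subset L^2(\mathcal A)$ be the closed span of the alternating products
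of centered elements of $\mathcal B$ and $\mathcal C$ whose last factor lies in
$\mathcal B$. By freeness, $\xi\otimes f\mapsto\xi f$ identifies
$\mathcal F\otimes L^2(\mathcal C)$ with $L^2(\mathcal A)\ominus L^2(\mathcal C)$.
Left multiplication by $\mathcal C$ preserves $\mathcal F$, and left multiplication
by $\mathcal B$ preserves $\C\oplus\mathcal F$.

Suppose first that $Y,Z$ are bounded and that $T$ is replaced by a selfadjoint
$S\in\mathcal C$. Put $y=Y-\tau(Y)$ and $\eta=Sy+Z-\tau(Z)$; both lie in
$\mathcal F$. For $f\in\mathcal C$ and $\xi\in\mathcal F$ we have
\begin{align*}
Xf&=\bigl(aS^2+2\tau(Y)S+\tau(Z)\bigr)f+ySf+\eta f,\\
X\xi f&=(X_0\xi)f+\bigl((\xi,y)S+(\xi,\eta)\bigr)f .
\end{align*}
Here $X_0$ is the compression of $X$ to $\mathcal F$, and $(\cdot,\cdot)$ is the
inner product, linear in the first argument. Put $\chi=(i-X_0)^{-1}y$,
$\chi'=(i-X_0)^{-1}\eta$, $r=(i-X)^{-1}$ and $h=Er$. The component of $(i-X)r=1$
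orthogonal to $L^2(\mathcal C)$ gives $r=h+\chi Sh+\chi'h$. The other component then
gives $(\alpha+\beta S+\gamma S^2)h=1$, where $\alpha\in\C$ and
\[
\gamma=-a-(\chi,y),\qquad \beta=-2\tau(Y)-(\chi,\eta)-(\chi',y).
\]
Moreover,
\begin{equation}\label{chi}
\Im\gamma=\|\chi\|_2^2,\qquad (i-X)\chi=y-(\chi,y)S-(\chi,\eta).
\end{equation}

In general, apply this to the truncations $T_N=T\,1_{[-N,N]}(T)$, $Y_N$, $Z_N$. The
resulting $X_N$ tend to $X$ in measure, so $(i-X_N)^{-1}\to r=(i-X)^{-1}$ in $L^2$.
Regard $h=Er$ as a function on $\R$ equipped with the law of $T$. It is almost
everywhere nonzero, because $-\Im h=E(r^*r)$ and $r$ is injective. Hence, along a
subsequence, $\alpha_N+\beta_Nx+\gamma_Nx^2\to1/h(x)$ for almost every $x$. The law
of $T$ is not carried by two points, so the coefficients converge. Thus
$h=1/\Lambda(T)$ with $\deg\Lambda\le2$.

Suppose that $\Lambda$ is constant. Then $\gamma_N\to0$, so $\chi_N\to0$ in $L^2$
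and $(i-X_N)\chi_N\to0$ in measure. By \eqref{chi} there are scalars $c_N,c_N'$ with
$Y_N+c_N+c_N'T_N\to0$ in measure. These scalars are bounded, since otherwise
normalizing them would produce a linear relation between $1$ and $T$. So $Y$ is an
affine function of $T$, and by freeness it is a scalar. But then $y_N=\chi_N=0$,
$\gamma_N=-a$ and $\beta_N=-2Y$ for large $N$. This forces $a=Y=0$, a contradiction.
\end{proof}

\section{Auxiliary analytic results}

In this section $T_1,\dots,T_n$ are free and bounded, with means $m_j$ and
$R$-transforms $R_j(z)=\sum_{\nu\ge0}\kappa_{\nu+1}(T_j)z^\nu$. The divided
differences of $R_j$ are
\begin{equation}\label{dd}
R_j[z_1,\dots,z_p]=\sum_{\nu_1,\dots,\nu_p\ge0}
\kappa_{p+\nu_1+\dots+\nu_p}(T_j)\,z_1^{\nu_1}\dotsm z_p^{\nu_p}.
\end{equation}
We define vector functions $x,\rho,u$ near $w=0$ by
\[
x_j(w)=R_j(b_jw)-m_j,\qquad \rho_j(w)=R_j[0,b_jw],\qquad u=A(m+x).
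\]
Vectors are multiplied coordinatewise. We write $\ip{y}{z}=\sum_jy_jz_j$ for the
\emph{bilinear} pairing, $\one=(1,\dots,1)$, and $\bar y=\frac1n\sum_jy_j$.

Let $L^{(\nu)}$ stand for $\nu$ consecutive arguments $L$, and put
\[
\Phi_k(w_1,\dots,w_k)=\sum_{\nu_1,\dots,\nu_k\ge0}
\kappa\bigl(Q,L^{(\nu_1)},\dots,Q,L^{(\nu_k)}\bigr)\,w_1^{\nu_1}\dotsm w_k^{\nu_k}.
\]
These series converge near the origin. Since mixed free cumulants of free variables
vanish,
\begin{equation}\label{const}
\Phi_k\equiv\kappa_k(Q)\quad\text{for all $k\ge1$, if $L$ and $Q$ are free.}
\end{equation}
The coefficients of $\Phi_1$ are the cumulants used in \cite{Le}. We need the higher
$\Phi_k$ as well. For $L=0$, expansions like the one below appear in \cite{EL,Pe}.

Place $1,\dots,2k$ on a circle. Call the gap between $2i-1$ and $2i$ \emph{inner},
and call the gap after $2i$ the $i$-th \emph{outer} gap. A noncrossing partition
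$\pi$ cuts the disc into \emph{faces}, the blocks of its Kreweras complement. A block
with $p$ points borders $p$ faces, and a face with $p$ gaps borders $p$ blocks. The
relation of bordering makes the blocks and faces into a tree. Call $\pi$
\emph{admissible} if no face contains two outer gaps. In that case give the face $f$
the variable $z_f=w_i$ if it contains the $i$-th outer gap, and $z_f=0$ if it
contains none.

\begin{lemma}\label{l:exp}
We have
\begin{equation}\label{exp}
\Phi_k=\sum_{\pi}\sum_{j}\ \prod_{i=1}^k a_{j(2i-1)\,j(2i)}
\prod_{B\in\pi}R_{j(B)}\bigl[\,b_{j(B)}z_f:\ f\text{ borders }B\,\bigr],
\end{equation}
where $\pi$ is admissible and the labelling $j:\{1,\dots,2k\}\to\{1,\dots,n\}$ is
constant on the blocks of $\pi$.
\end{lemma}

\begin{proof}
Write each $Q$ as a sum of products of two letters. By \cite[Theorem 11.12]{NS}, a
cumulant with products as arguments is the sum of $\kappa_\sigma$ over those
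noncrossing partitions $\sigma$ of the letters which connect all the arguments.
Every block of such a $\sigma$ contains one of the $2k$ letters coming from the
$Q$'s. Connectedness then says precisely that the restriction $\pi$ of $\sigma$ to
these letters is admissible. To recover $\sigma$ from $\pi$, one cuts the letters
$L$ in each outer gap into consecutive, possibly empty, runs, one for each block
bordering the face of that gap. By freeness each block carries a single label $j$,
and each $L$ attached to it contributes a factor $b_j$. Summing over the lengths of
the runs and using \eqref{dd} gives \eqref{exp}.
\end{proof}

For $k=1,2$, with $y=u(w)+u(v)$, this reads
\begin{align}
\Phi_1(w)&=\sum_ja_{jj}\rho_j(w)+\ip{m+x(w)}{u(w)},\label{phi1}\\
\Phi_2(w,v)&=\sum_j\Gamma_j+\sum_{j,l}a_{jl}^2\,\rho_j(w)\rho_l(v),\label{phi2}\\
\Gamma_j&=a_{jj}^2R_j[0,0,b_jw,b_jv]+2a_{jj}R_j[0,b_jw,b_jv]\,y_j
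+R_j[b_jw,b_jv]\,y_j^2 .\notag
\end{align}
If $b_j=1$, then
\begin{equation}\label{gamma}
\Gamma_j=\frac{x_j(w)(a_{jj}/w+y_j)^2-x_j(v)(a_{jj}/v+y_j)^2}{w-v}
+\frac{a_{jj}^2\kappa_2(T_j)}{wv}.
\end{equation}

In the remaining lemmas of this section, $L$ and $Q$ are assumed to be free.

\begin{lemma}\label{l:sym}
Let $b=\one$, $\mathbf a=(a_{jj})_j$ and
$G=2A(\mathbf a\rho+xu)-u^2-(a_{jl}^2)_{j,l}\,\rho$. Then
$\ip{G(w)-G(0)}{x(v)}$ is symmetric in $w$ and $v$.
\end{lemma}

\begin{proof}
By \eqref{phi2} and \eqref{gamma}, $(w-v)\Phi_2(w,v)$ differs from
$\ip{G(w)}{x(v)}-\ip{G(v)}{x(w)}$ by a function of $w$ plus a function of $v$. By
\eqref{const}, the mixed second derivative of the latter expression vanishes.
Integrate from $0$ in both variables and use $x(0)=0$.
\end{proof}

Let $\mathbb M$ be the field of meromorphic germs at $w=0$. A vector $x'$ with
entries in a commutative $\mathbb M$-algebra is a \emph{conjugate} of $x$ if
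$F(w,x')=0$ for every complex polynomial $F$ with $F(w,x(w))\equiv0$. Given a
conjugate, put $\Delta=x'-x$ and $u'=A(m+x')$. Note that $\Delta_j=0$ if $b_j=0$. On
vectors indexed by $\{j:b_j\ne0\}$ define
\[
\theta_j=\frac{a_{jj}}{b_j^2w}+\frac{2u_j}{b_j},\qquad
(Mz)_j=\theta_jz_j+\frac1{b_j}\sum_la_{jl}\Delta_lz_l,\qquad \vartheta=M\one .
\]
Thus $b_j\vartheta_j=a_{jj}/(b_jw)+u_j+u_j'$, and $M$ is symmetric for the bilinear
form $\sum_jb_j\Delta_jz_jz_j'$.

\begin{lemma}\label{l:conj}
For every conjugate $x'$ of $x$,
\[
\sum_jb_j\Delta_j\,(M^k\one)_j=0\qquad(k\ge1).
\]
In particular, $\sum_jb_j\Delta_j\vartheta_j^2=0$.
\end{lemma}

\begin{proof}
For $k=1$, subtract the relations $\Phi_1=\tau(Q)$ for $x$ and for $x'$. Let
$k\ge2$, and consider
\begin{equation}\label{resid}
(w'-w)^{k-1}\bigl(\Phi_k(w,\dots,w,w')-\kappa_k(Q)\bigr)=0 .
\end{equation}
Let $f$ be the face with variable $w'$. Suppose that a block with label $j$ borders
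$f$, together with $p$ faces with variable $w$ and $q$ faces with variable $0$. Its
factor in \eqref{exp}, multiplied by $(w'-w)^p$, is a polynomial in $w'$, $1/w'$ and
$x_j(w')$ with coefficients in $\mathbb M$. If $p\ge1$, the substitution
\begin{equation}\label{subst}
w'\mapsto w,\qquad x(w')\mapsto x'
\end{equation}
turns this polynomial into $\Delta_jb_j^{-p}(b_jw)^{-q}$, or into $0$ if $b_j=0$.

By the tree property, each of the $k-1$ faces with variable $w$ shares at most one
block with $f$. Hence the left side of \eqref{resid} is a polynomial in $w'$, $1/w'$
and $x(w')$ over $\mathbb M$. Expanding its coefficients in a basis over $\C$, we see
that it remains zero under \eqref{subst}. Moreover, only those $\pi$ contribute in
which \emph{every} face with variable $w$ shares a block with $f$.

We describe these $\pi$. The inner gaps lying in $f$ cut $\{1,\dots,2k\}$ into
intervals. The two ends of each interval lie in one block, and these \emph{main}
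blocks are the blocks bordering $f$. Between consecutive points of a main block only
one face shares a block with $f$, so there is at most one outer gap there.
Consequently each pair $\{2i-1,2i\}$ is of one of three kinds: it lies in a main
block; or it has one point in a main block while the other is a singleton; or it is
split by $f$ between two consecutive main blocks. Conversely, every such pattern in
which $1$ and $2k$ belong to main blocks is admissible and contributes.

Read the pairs from left to right, and let $j$ be the label of the current main
block. A pair with $1<i<k$ contributes $a_{jj}/(b_jw)$ if it is of the first kind,
and $2u_j$ if it is of the second. If it is of the third kind, it contributes
$a_{jl}$ and opens a new main block with label $l$. The first and the last pair each
contribute $a_{jj}/(b_jw)+u_j+u_j'=b_j\vartheta_j$; the last summand arises when the
pair is split, so that $\{1\}$ or $\{2k\}$ is a singleton bordering $f$. Finally, a
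main block other than these singletons which meets $p+1$ pairs has $p\ge1$ and
carries the factor $\Delta_jb_j^{-p}$. The total is
\[
\sum_jb_j\Delta_j\vartheta_j(M^{k-2}\vartheta)_j=\sum_jb_j\Delta_j(M^k\one)_j .
\qedhere
\]
\end{proof}

\begin{lemma}\label{l:pole}
Let $b=\one$ and suppose that $x$ is algebraic. Consider a point of its compact
Riemann surface, lying over $w\in(\C\cup\{\infty\})\setminus\{0\}$, at which
$\rho=x/w$ has a pole. Let $\hat x\ne0$ be the leading Laurent coefficient of the
vector $x$ there, and let $D=\operatorname{diag}(\hat x)$. Then
$\ip{\hat x}{(AD)^k\one}=0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The identity $\Phi_k(0,\dots,0,w)=\kappa_k(Q)$ is a polynomial relation between
$1/w$ and $x$, so it holds on the whole surface. Near the given point $1/w$ is
bounded, $|\rho|\to\infty$ and $|\rho|=O(|x|)$. Let $f$ be the face with variable
$w$. Blocks not bordering $f$ contribute constants to \eqref{exp}. Singletons
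bordering $f$ contribute $O(|x|)$, and only $\{1\}$ and $\{2k\}$ can be such
singletons. All other blocks bordering $f$ contribute $O(|\rho|)$.

The face $f$ borders at most $k+1$ blocks. Equality holds only if $f$ contains all
inner gaps, that is, for $\pi=\{\{1\},\{2,3\},\dots,\{2k-2,2k-1\},\{2k\}\}$. This
partition contributes $\ip{m+x}{(A\operatorname{diag}\rho)^{k-1}A(m+x)}$, and all
others contribute $O(|x|^2|\rho|^{k-2})$. So the coefficient of the order
$|x|^2|\rho|^{k-1}$ must vanish, which is the assertion.
\end{proof}

\section{Proofs of the main results}

\noindent{\bf Proof of Theorem~\ref{th:bdd}.}
As in Zinger's classical argument \cite{Z58}, the idea is that a large value of one
variable makes both statistics large. For independent statistics this gives a tail
estimate. For free statistics it is impossible.

Suppose that $T=T_j$ is unbounded and occurs in $X_1$ and $X_2$. Each
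$X\in\{X_1,X_2\}$ has the form required in Lemma~\ref{l:res}, with $\mathcal B$
generated by the other variables. Let $p_t=1_{(t,\infty)}(|T|)$, which is nonzero for
all $t$. Fix $K>0$, and put $q=1_{[-K,K]}(X)$ and $r=(i-X)^{-1}$. Since
$q\le(1+K^2)r^*r=-(1+K^2)\Im r$, the lemma gives
\[
\|qp_t\|_2^2=\tau(p_tq)\le(1+K^2)\,\tau(p_t)\sup_{|x|>t}|\Lambda(x)|^{-1}
=o\bigl(\|p_t\|_2^2\bigr)\qquad(t\to\infty).
\]
Therefore the projections $e=1_{(K,\infty)}(|X_1|)$ and $f=1_{(K,\infty)}(|X_2|)$
satisfy $\|efp_t-p_t\|_2=o(\|p_t\|_2)$. Hence $\|ef\|=1$ for every $K$. But $e$ and
$f$ are free, and their traces tend to zero as $K\to\infty$. This contradicts
\eqref{proj}. \hfill$\square$

\medskip
The sufficiency parts of the other results are well known \cite{HNY,Le}. Let the
$T_j$ be semicircular with a common variance, and let $Ab=0$. Then $L$ and the forms
$\sum_la_{jl}T_l$ have no nonzero mixed cumulants. So $L$ is free from the algebra
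generated by these forms, which contains $Q$. Only necessity remains to be proved.

\medskip
\noindent{\bf Proof of Theorem~\ref{th:iid}.}
By Theorem~\ref{th:bdd}, one of the $T_j$, and hence each of them, is bounded. Write
$R$ and $\kappa_\nu$ for their common $R$-transform and cumulants; then
$\kappa_2>0$. Indices with $d_j=0$ do not enter \eqref{exp}, so we discard them and
assume that all $d_j>0$.

Since $Ab=0$, the derivative of $u$ vanishes at $0$. Differentiate
$(w-v)\Phi_2(w,v)$ and $\Phi_2(w,v)$ with respect to $v$ at $v=0$. With
$y=u(w)+u(0)$ we obtain
\begin{equation}\label{K1}
\sum_j\bigl(\kappa_4a_{jj}^2+2\kappa_3a_{jj}y_j+\kappa_2y_j^2\bigr)
+\sum_{j,l}a_{jl}^2\,\rho_j(w)(\kappa_2-\kappa_3b_lw)=\kappa_2(Q)
\end{equation}
and
\begin{multline}\label{K2}
\sum_jb_j\bigl(a_{jj}^2R[0,0,0,0,b_jw]+2a_{jj}R[0,0,0,b_jw]\,y_j
+R[0,0,b_jw]\,y_j^2\bigr)\\
+\kappa_3\sum_{j,l}a_{jl}^2\,\rho_j(w)\,b_l=0 .
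\end{multline}

\emph{Step 1: the first nonzero higher cumulant.}
Suppose that $T_1$ is not semicircular, and let $s\ge1$ be minimal with
$\kappa_{s+2}\ne0$. Then $Ax=O(w^{s+1})$ and
$\rho_j=\kappa_2+\kappa_{s+2}b_j^sw^s+O(w^{s+1})$. The coefficient of $w^s$ in
\eqref{phi1} gives $\sum_ja_{jj}b_j^s=0$. If $s\ge2$, then $\kappa_3=0$, and the
coefficient of $w^s$ in \eqref{K1} gives $\sum_jd_jb_j^s=0$. The last equation is
impossible if $s$ is even or if (a) holds. This proves the theorem in case (b).

In case (a) it remains to exclude $\kappa_3\ne0$, which we assume from now on. There
is then an index $i$ with
\begin{equation}\label{index}
a_{ii}b_i\ne0 .
\end{equation}
Indeed, otherwise \eqref{K2} at $w=0$ would read
$\kappa_3\sum_jb_j(y_j^2+\kappa_2d_j)=0$.

\emph{Step 2: $R$ is entire.}
Suppose that $R$ has finite radius of convergence $r$. Rescale $L$ so that
$\max_jb_j=1$. Put $J=\{j:b_j=1\}$, let $\one_J$ be its indicator vector, and put
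\[
X=R(w)-\kappa_1,\qquad e=A\one_J,\qquad u=Xe+\tilde u .
\]
The functions $\tilde u$ and $x_j$, $j\notin J$, are analytic in a disc $\mathbb D$
about $0$ of radius larger than $r$, and they are real on the real axis. The function
$X$ is not analytic in $\mathbb D$.

Suppose first that $e=0$. Then \eqref{K1} and $\Phi_2(w,0)=\kappa_2(Q)$ are linear
equations for $X$, with coefficients analytic in $\mathbb D\setminus\{0\}$. The
coefficients of $X$ in them are
\[
\frac1w\sum_{j\in J}\sum_la_{jl}^2(\kappa_2-\kappa_3b_lw)
\quad\text{and}\quad
\frac1w\sum_{j\in J}\bigl((a_{jj}/w+y_j)^2+\kappa_2d_j\bigr).
\]
The first has no nonreal zeros and the second has no real zeros. So $X$ extends
analytically to $\mathbb D$, a contradiction.

Now let $e\ne0$. Then \eqref{K1} is a quadratic equation for $X$ with leading
coefficient $\kappa_2\ip ee>0$. Its other coefficients belong to the field
$\mathbb K$ of meromorphic functions on $\mathbb D$, have no poles except at $0$, and
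are real on the real axis. A root in $\mathbb K$ could have no pole other than $0$,
so $X\notin\mathbb K$. Hence the equation is irreducible over $\mathbb K$. Its second
root is $X'=Y-X$, where $Y\in\mathbb K$ is real on the real axis. Replacing $X$ by
$X'$ preserves all polynomial relations over $\mathbb K$, and so produces a conjugate
of $x$. Lemma~\ref{l:conj} gives $\sum_{j\in J}\vartheta_j^2=0$. Each $\vartheta_j$ is
real for small real $w$, whence
\begin{equation}\label{theta0}
\vartheta_j=a_{jj}/w+e_jY+2\tilde u_j=0\qquad(j\in J).
\end{equation}

Put $\delta=X-Y/2$. By \eqref{theta0}, $u_j=e_j\delta-a_{jj}/(2w)$ for $j\in J$. The
identity $\Phi_2(w,v)=\kappa_2(Q)$ remains true if we change the sign of $\delta(w)$,
of $\delta(v)$, or of both. So the part of \eqref{phi2} that is odd in both vanishes.
Computing it with \eqref{gamma} and dividing by $\delta(w)\delta(v)$, we find
\[
\sum_{j\in J}\Bigl(e_j^2\,Y[w,v]-\frac{2a_{jj}e_j}{wv}\Bigr)
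+2\sum_{j\notin J}e_j^2\,R[b_jw,b_jv]+\frac1{wv}\sum_{j,l\in J}a_{jl}^2=0 .
\]
By \eqref{theta0}, $e_jY[w,v]=a_{jj}/(wv)-2\tilde u_j[w,v]$ for $j\in J$. Therefore
\[
-2\sum_{j\in J}e_j\,\tilde u_j[w,v]+2\sum_{j\notin J}e_j^2\,R[b_jw,b_jv]=\frac{c}{wv}
\]
for some constant $c$. The left side is analytic at the origin, so $c=0$. The
derivative of $\tilde u$ at $0$ is $-\kappa_2e$, because that of $u$ is zero. Setting
$w=v=0$ now gives $2\kappa_2\ip ee=0$, again a contradiction.

\emph{Step 3: $R$ is a polynomial.}
Let $\partial$ be a derivation of the field $\C(w,x_1,\dots,x_n)$ over $\C(w)$. Then
$x+\varepsilon\,\partial x$ is a conjugate of $x$ with entries in
$\mathbb M[\varepsilon]/(\varepsilon^2)$. Lemma~\ref{l:conj} gives
$\sum_{b_j>0}b_j\theta_j^k\,\partial x_j=0$ for all $k\ge1$. By \eqref{index},
$\theta_i\ne0$. Put
\[
C=\{j:b_j>0,\ \theta_j=\theta_i\},\qquad Z=\sum_{j\in C}b_jx_j .
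\]
Vandermonde's determinant shows that $\partial Z=0$. As $\partial$ was arbitrary, $Z$
is algebraic over $\C(w)$. Being entire, it is a polynomial. For $\nu\ge2$ its
coefficient of $w^{\nu-1}$ is $\kappa_\nu\sum_{j\in C}b_j^\nu$, so $R$ is a
polynomial too.

\emph{Step 4: conclusion.}
Let $N\ge2$ be the degree of $R$, and let $p$ be the largest degree of those $u_j$
for which $b_j>0$. Suppose that $p\ge1$. Then $\sum_jb_jR[0,0,b_jw]y_j^2$ has degree
exactly $N-2+2p$, because all its leading terms have the sign of $\kappa_{N+1}$. The
other terms of \eqref{K2} have smaller degree, which is impossible. So $u_j$ is
constant whenever $b_j>0$, and for these $j$ the polynomial $\Gamma_j$ has total
degree at most $N-1$. The coefficient of $(wv)^{N-1}$ in \eqref{phi2} is therefore
\[
2\kappa_2\sum_{b_j=0}c_j^2+\kappa_{N+1}^2\sum_{j,l}a_{jl}^2(b_jb_l)^{N-1},
\]
where $c_j$ is the coefficient of $w^{N-1}$ in $u_j$. By \eqref{index} this is
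positive, contradicting \eqref{const}. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:mean}.}
The variables are bounded by Theorem~\ref{th:bdd}. Take $b=\one$, and put $e=A\one$
and $X=R(w)-\kappa_1$. Then $x=X\one$ and $u=(\kappa_1+X)e$. By Lemma~\ref{l:sym},
$\ip{G}{\one}$ is an affine function of $X$. This means that
\[
\ip ee\,X^2+c_1X/w=c_2X+c_3
\]
for some constants $c_1,c_2,c_3$. If $e\ne0$, then $X$ is algebraic and all its
branches are bounded as $w\to\infty$. By \eqref{phi2}, $\Phi_2(w,0)$ is $1/w$ times a
polynomial in $X$ and $1/w$. Letting $w\to\infty$ gives $\kappa_2(Q)=0$, so $Q$ is
degenerate, contrary to assumption. Hence $A\one=0$, and Theorem~\ref{th:iid}(a)
applies. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{th:var}.}
Take $b=\one$, and let $A=P$ be the orthogonal projection onto $\one^\perp$, so that
$L=n\overline T$ and $Q=nV$. All $T_j$ are bounded by Theorem~\ref{th:bdd}. Denote
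their variances by $s_j$. In this proof $R=m+x$ is the vector of $R$-transforms.
Thus $u=R-\bar R\one$ and $\rho=x/w$. Put $\xi=Px=u-u(0)$.

\emph{Step 1: a closed system of equations.}
By \eqref{phi1},
\begin{equation}\label{S1}
(n-1)\bar\rho+\ip uu=\tau(Q).
\end{equation}
Here $a_{jj}=1-1/n$ and $a_{jl}^2=(1-2/n)\delta_{jl}+1/n^2$. Using \eqref{S1}, we get
for the function $G$ of Lemma~\ref{l:sym}
\begin{align*}
\ip{G(w)}{x(v)}&=\ip{(\rho+2xu-u^2)(w)}{\xi(v)}-\tau(Q)\,\bar x(v)\\
&=\ip{H(w)}{\xi(v)}-\tau(Q)\,\bar x(v),
\end{align*}
where $H=\rho+R^2-2mu$. So $\ip{H(w)-H(0)}{\xi(v)}$ is symmetric in $w$ and $v$.

Let $U\subset\one^\perp$ be the complex span of the vectors $\xi(v)$ for small real
$v$, and let $\Pi$ be the orthogonal projection onto $U$; it is a real matrix. Let
$v$ run through points for which the $\xi(v)$ form a basis of $U$. The symmetry then
shows that $\Pi(H(w)-H(0))$ is a linear function of $\xi(w)$. Hence
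\begin{equation}\label{S2}
\Pi(\rho+R^2)=S\xi+c_0
\end{equation}
for a constant matrix $S$ and a constant vector $c_0$.

Since $\Pi\rho=\xi/w$ and $x=\xi+\bar x\one$, equations \eqref{S1} and \eqref{S2}
give $x=wW(x)$ for a polynomial map $W:\C^n\to\C^n$. The Jacobian of this system is
invertible for small $w$, so $x$ is algebraic. From now on, conjugates of $x$ are
taken in the field of Puiseux series at $0$. They satisfy \eqref{S1} and \eqref{S2},
and their projections by $P$ have coefficients in $U$. The equation $x=wW(x)$ also
shows that $x$ is the only conjugate which is bounded at $w=0$.

\emph{Step 2: $\rho$ has no poles over $w\ne0$, including $w=\infty$.}
Suppose that there is such a pole. In the notation of Lemma~\ref{l:pole}, put
$z_k=(PD)^k\one$. The lemma says that $Dz_k\perp\one$ for $k\ge1$, so
$z_{k+1}=Dz_k$. Hence $\ip{\hat x^k}{z_1}=0$ for all $k\ge0$. Since $z_1=P\hat x$
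differs from $\hat x$ by a multiple of $\one$, all power sums of the entries of $z_1$
vanish, and $z_1=0$. Thus $u=o(|\bar R|)$ at the pole. Now \eqref{S2} reads
\[
\xi/w+\Pi(u^2)+2\bar R\,\bigl(\xi+\Pi u(0)\bigr)=S\xi+c_0 .
\]
If $u$ were unbounded, this would give $|\bar R|\,|u|=O(|u|^2)$, which is false. So
$u$ is bounded. Then $P\rho=\xi/w$ is bounded, and so is $\bar\rho$ by \eqref{S1}.
This is a contradiction.

If $x$ is rational, it follows that $\rho$ is constant, that is, $R_j=m_j+s_jw$. By
\eqref{S1}, $\ip uu$ is then constant, so $Ps=0$. The variances are thus equal, hence
positive, and the theorem is proved in this case. Suppose from now on that $x$ has a
conjugate $x'\ne x$. We shall reach a contradiction.

\emph{Step 3: the form of a conjugate.}
Put $R'=m+x'$ and $\sigma=R+R'$. In the notation of Lemma~\ref{l:conj},
\[
\vartheta_j=\frac{n-1}{nw}+\sigma_j-\bar\sigma,\qquad
Mz=(\vartheta+\bar\Delta\one)z-\frac1n\ip{\Delta}{z}\one .
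\]
The lemma says that $\ip{\Delta}{M^k\vartheta}=0$ for $k\ge0$. By induction
$M^k\vartheta=(\vartheta+\bar\Delta\one)^k\vartheta$, and therefore
$\ip{\Delta}{\vartheta^k}=0$ for all $k\ge1$.

Let $I=\{j:\vartheta_j=0\}$, and divide the other indices into classes according to
the value of $\vartheta_j$, or equivalently of $\sigma_j$. By Vandermonde's
determinant, each class $C$ satisfies
\begin{equation}\label{class}
\sum_{l\in C}\Delta_l=0,\qquad\text{and so}\qquad
\sigma_j=\frac2{|C|}\sum_{l\in C}R_l\quad(j\in C).
\end{equation}
Thus $x_j'$ is bounded at $0$ for $j\notin I$, and $I$ is nonempty by Step 1. For
$j\in I$, the equation $\vartheta_j=0$ and \eqref{class} give
\begin{equation}\label{sigma}
(n-|I|)\,\sigma_j=2\sum_{l\notin I}R_l-\frac{n-1}w .
\end{equation}
Hence $|I|<n$, and $x'=-\lambda\one_I/w+O(1)$ with $\lambda=(n-1)/(n-|I|)$. In
particular $P\one_I$ lies in $U$, so $\Pi\one_I=P\one_I\ne0$. The coefficient of
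$w^{-2}$ in equation \eqref{S2} for $x'$ is $(\lambda^2-\lambda)\Pi\one_I=0$.
Therefore $\lambda=1$, and $I$ consists of a single index.

\emph{Step 4: there is no third conjugate.}
Suppose that $x''$ is a conjugate different from $x$ and $x'$. Some automorphism of
the normal closure of $\C(w,x)$ over $\C(w)$ carries $x'$ to $x$. Applying Step 3 to
the image of $x''$ and transporting back, we find an index $j$ with
\[
\frac{n-1}{nw}+u_j'+u_j''=0 .
\]
By Step 3, the coefficient of $1/w$ in each of $u_j'$ and $u_j''$ is $1/n$ or
$1/n-1$. So the coefficient of $1/w$ on the left is $1/n$ plus an integer. It is
nonzero since $n\ge2$, a contradiction.

\emph{Step 5: conclusion.}
The extension $\C(w,x)/\C(w)$ is thus quadratic. Consequently $\sigma$ is rational,
and $\Delta$ changes sign under conjugation. Say $I=\{1\}$. For $j>1$, formula
\eqref{class} and Step 2 show that the rational function
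$(\sigma_j-\sigma_j(0))/w$ has no poles. Hence
\[
\sigma_j=\sigma_j(0)+2t_jw\qquad(j>1),
\]
where $t_j\ge0$ is the average of the variances over the class of $j$. If $t_j=0$,
then $x_j=0$, and so $\Delta_j=0$. By \eqref{sigma}, $\sigma_1+1/w$ is an affine
function of $w$ with slope $2t_1$, where $t_1=\frac1{n-1}\sum_{j>1}s_j$. Since at
least two variables are nondegenerate, $t_1>0$.

Subtracting the equations \eqref{S2} for $x'$ and $x$ gives
$\Pi\bigl(\Delta(\sigma+\one/w)\bigr)=SP\Delta$. Pair this with $P\Delta$, whose
coefficients lie in $U$. By \eqref{class} we have $\bar\Delta=\Delta_1/n$ and
$\sum_{j>1}\Delta_j(\sigma_j+1/w)=0$. We obtain
\[
\frac{n-1}n\Bigl(\sigma_1+\frac1w\Bigr)\Delta_1^2
+\sum_{j>1}\Bigl(\sigma_j+\frac1w\Bigr)\Delta_j^2=\ip{SP\Delta}{P\Delta}.
\]
The quotients $q_j=\Delta_j/\Delta_1$ are invariant under conjugation, and
$\Delta=\sigma-2R$ has real Laurent coefficients. So the $q_j$ are real rational
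functions, with $q_1=1$. Divide the last identity by $\Delta_1^2$ and let
$w\to+\infty$ along the real axis. The left side is at least $c\,w\sum_jq_j^2$ for
some $c>0$, while the right side is $O\bigl(\sum_jq_j^2\bigr)$. This contradiction
completes the proof. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BV93} Bercovici, H. and Voiculescu, D.
\emph{Free convolution of measures with unbounded support.}
Indiana Univ. Math. J. {\bf 42}, 733--773 (1993).

\bibitem{BV95} Bercovici, H. and Voiculescu, D.
\emph{Superconvergence to the central limit and failure of the Cram\'er theorem for
free random variables.} Probab. Theory Relat. Fields {\bf 103}, 215--222 (1995).

\bibitem{Bi} Biane, Ph. \emph{Processes with free increments.}
Math. Z. {\bf 227}, 143--174 (1998).

\bibitem{BB} Bo\.zejko, M. and Bryc, W.
\emph{On a class of free L\'evy laws related to a regression problem.}
J. Funct. Anal. {\bf 236}, 59--77 (2006).

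\bibitem{CG} Chistyakov, G. P. and G\"otze, F.
\emph{Characterization problems for linear forms with free summands.}
arXiv:1110.1527.

\bibitem{CGL} Chistyakov, G. P., G\"otze, F. and Lehner, F.
\emph{Freeness of linear and quadratic forms in von Neumann algebras.}
J. Funct. Anal. {\bf 261}, 2829--2844 (2011); arXiv:1012.5586.

\bibitem{EFS} Ejsmont, W., Franz, U. and Szpojankowski, K.
\emph{Convolution, subordination and characterization problems in noncommutative
probability.} arXiv:1504.04736.

\bibitem{EL} Ejsmont, W. and Lehner, F.
\emph{Sample variance in free probability.}
J. Funct. Anal. {\bf 273}, 2488--2520 (2017); arXiv:1607.06586.

\bibitem{HNY} Hiwatashi, O., Nagisa, M. and Yoshida, H.
\emph{The characterizations of a semicircle law by the certain freeness in a
$C^*$-probability space.} Probab. Theory Relat. Fields {\bf 113}, 115--133 (1999).

\bibitem{KLR} Kagan, A. M., Linnik, Yu. V. and Rao, C. R.
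\emph{Characterization problems in mathematical statistics.} Wiley, New York (1973).

\bibitem{KS} Kawata, T. and Sakamoto, H.
\emph{On the characterisation of the normal population by the independence of the
sample mean and the sample variance.} J. Math. Soc. Japan {\bf 1}, 111--115 (1949).

\bibitem{Le} Lehner, F.
\emph{Cumulants in noncommutative probability theory II.}
Probab. Theory Relat. Fields {\bf 127}, 407--422 (2003).

\bibitem{LS} Lehner, F. and Szpojankowski, K.
\emph{Free integral calculus I.} arXiv:2311.04039.

\bibitem{Lu} Lukacs, E.
\emph{The stochastic independence of symmetric and homogeneous linear and quadratic
statistics.} Ann. Math. Statist. {\bf 23}, 442--449 (1952).

\bibitem{NS} Nica, A. and Speicher, R.
\emph{Lectures on the combinatorics of free probability.}
Cambridge University Press (2006).

\bibitem{Pe} Perales, D.
\emph{On the anti-commutator of two free random variables.} arXiv:2101.09444.

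\bibitem{Ta} Takesaki, M. \emph{Theory of operator algebras II.}
Springer, Berlin (2003).

\bibitem{VDN} Voiculescu, D., Dykema, K. and Nica, A.
\emph{Free random variables.} CRM Monograph Series 1, Amer. Math. Soc.,
Providence, RI (1992).

\bibitem{Z51} Zinger, A. A.
\emph{On independent samples from normal populations.}
Uspekhi Mat. Nauk {\bf 6}, 172--175 (1951).

\bibitem{Z58} Zinger, A. A.
\emph{Independence of quasi-polynomial statistics and analytical properties of
distributions.} Theory Probab. Appl. {\bf 3}, 247--265 (1958).

\end{thebibliography}
\end{document}
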